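\documentclass[a4paper,final]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kr}{K_{\mathrm{reg}}}
\DeclareMathOperator{\dist}{dist}

\title[Hypersurfaces with the strong Kakeya property]{Classification of Piecewise Analytic Hypersurfaces with the Strong Kakeya Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1928, Besicovitch showed that a needle can be turned around in as small an area as we wish. K\"ok\'enyesi recently found that many cylindrical surfaces in $\R^3$ have the analogous strong Kakeya property: they can reach any position while sweeping an arbitrarily small volume.

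We determine which compact piecewise analytic hypersurfaces of $\R^n$ have this property, and for those that do not, we find exactly which positions they can reach. For instance, every compact part of a helicoid has the property. A truncated cone and a torus do not, but both acquire it when an arbitrarily thin slit is cut along a meridian. We also prove a dichotomy for every compact rectifiable hypersurface of finite area: either it has the strong Kakeya property, or all the rigid motions that it can perform in an arbitrarily small volume have a common fixed point.
\end{abstract}

\maketitle

\section{Introduction}

The solution of Kakeya's needle problem by Besicovitch \cite{Be} shows that a line segment can be taken to any position in the plane within an arbitrarily small area. Since the work of Davies \cite{Da} and Cunningham \cite{Cu} it has been asked which other shapes can be moved in this way. We answer this question for piecewise analytic hypersurfaces in every dimension.

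Let $n\ge2$ and let $G$ be the group of orientation preserving isometries of $\R^n$. A \emph{motion} is a continuous path $(g_t)_{t\in[0,1]}$ in $G$, and during it a set $K$ \emph{sweeps} $\bigcup_t g_tK$. Let $\Gamma(K)$ be the set of those $g\in G$ for which the volume swept by $K$ during a motion from $\id$ to $g$ can be made arbitrarily small. Following \cite{CHL}, the set $K$ has the \emph{Kakeya property} if $\Gamma(K)\ne\{\id\}$, and the \emph{strong Kakeya property} if $\Gamma(K)=G$.

By a \emph{piecewise analytic hypersurface} we mean a compact subanalytic set $K\subset\R^n$ with empty interior. Any finite union of analytic images of the cube $[0,1]^{n-1}$ is an example, so $K$ may be disconnected and may have boundary, corners and self-intersections. Let $\Kr$ be the set of points near which $K$ is an analytic submanifold of dimension $n-1$. A \emph{piece} of $K$ is a non-empty relatively open subset $U$ of $\Kr$, not necessarily connected. Recall that a \emph{Killing field} is a vector field $x\mapsto Ax+b$ with $A$ skew-symmetric. We attach two objects to $U$:
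\begin{itemize}
\item the subgroup $H(U)$ of $G$ generated by the flows of the Killing fields that are tangent to $U$ everywhere, that is, by the motions that slide $U$ along itself;
\item the closure $N(U)$ of the set of normal lines of $U$, in the space of all lines.
\end{itemize}
We call $U$ \emph{locked} if $H(U)$ is compact and leaves $N(U)$ invariant. Our main result says that locked pieces are the only obstacle to moving $K$.

\begin{theorem}\label{t:main}
Let $K\subset\R^n$ be a piecewise analytic hypersurface. Then $K$ has the strong Kakeya property if and only if it has no locked piece. If it has locked pieces, then $\Gamma(K)\subset H(U)$ for every locked piece $U$, with equality for at least one of them.
\end{theorem}

Half of the proof needs very little regularity. We call $E\subset\R^n$ \emph{rectifiable} if it is a bounded Borel set of finite $(n-1)$-dimensional Hausdorff measure, almost all of which can be covered by countably many $C^1$ hypersurfaces.

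\begin{theorem}\label{t:dich}
Let $K\subset\R^n$ be compact and rectifiable. Then either $K$ has the strong Kakeya property, or the elements of $\Gamma(K)$ have a common fixed point. In particular, $K$ has the strong Kakeya property if a Killing field without zeros is tangent to it almost everywhere.
\end{theorem}

Most of the earlier work concerns the plane. Davies \cite{Da} rotated finitely many parallel segments in a small area, and showed that this cannot be done with two non-parallel ones. Cs\"ornyei, H\'era and Laczkovich \cite{CHL} proved that the only closed connected planar sets with the Kakeya property are subsets of lines and circles. The strong Kakeya property was established for short circular arcs by H\'era and Laczkovich \cite{HL}, for a circle without two small antipodal arcs by Chang and Cs\"ornyei \cite{CC}, and for a circle without two antipodal points by Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{JKKMS}.

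Our starting point is the paper of K\"ok\'enyesi \cite{Ko}, who proved the strong Kakeya property for those compact sets in $\R^3$ that are, in his terminology, cylinderlike from two directions. A set which is cylinderlike from even one direction can be translated in zero volume along some line. Hence for rectifiable sets his result is a special case of Theorem~\ref{t:dich}, which also covers surfaces that slide along a screw motion. Between these and the surfaces that cannot slide at all lie the surfaces of revolution. For them Theorem~\ref{t:main} shows that the answer depends on which part of the surface we take (Corollary~\ref{c:R3}).

Chang and Cs\"ornyei \cite{CC} showed that any rectifiable planar set can be moved in a small area if suitable points are deleted at each moment. This was extended to spheres by Chang, Dosidis and Kim \cite{CDK}, and to rectifiable sets in $\R^n$ by Li, Wang and Wang \cite{LWW}. These extensions delete the points whose normal lines meet a projective subspace of codimension two, which on a surface in $\R^3$ typically form a whole curve. For a sharp criterion we need to confine the deletion to the vicinity of a single normal line. Below, $\lambda$ is Lebesgue outer measure, $\ell_x$ is the normal line at $x$, and $\rho$ is a metric on the space of lines, specified in Section~\ref{s:one}.

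\begin{theorem}\label{t:one}
Let $E\subset\R^n$ be rectifiable, $g\in G$ and $\eps>0$. There are a motion $(g_t)$ from $\id$ to $g$ and a piecewise constant family of lines $L(t)$ such that
\[
\lambda\Big(\bigcup_t g_t\{x\in E:\rho(\ell_x,L(t))\ge\eps\}\Big)<\eps .
\]
\end{theorem}

We prove this in Section~\ref{s:one}. As in \cite{CC}, the motion is a Venetian blind made of finer and finer zigzags. The new idea is to choose their velocities by a random walk. (Random walks were used in a different way to construct Kakeya sets in \cite{BPPSW}.)

To see how Theorem~\ref{t:one} is used, consider a truncated cone with a thin slit. Spinning it around its axis sweeps no volume, so we can keep the slit over the place that has to be deleted. In Section~\ref{s:jump} we carry out this idea, which for circles appears in \cite{CC}, with the whole group $\Gamma(K)$ in place of the spinning. This gives Theorem~\ref{t:dich}.

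The difficulty in the opposite direction is that a line can be normal to $K$ at several points. A locked piece may therefore consist of several parallel sheets, each with a gap that can be slid anywhere, although the gaps can never be lined up. Section~\ref{s:par} shows that such a system still sweeps a definite volume. We prove Theorem~\ref{t:main} in Section~\ref{s:main} and apply it to concrete surfaces in Section~\ref{s:ex}.

\section{Deleting one normal line, the proof of Theorem~\ref{t:one}}\label{s:one}

\subsection{Notation and two basic estimates}
Let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure. We regard $G$ as a group of $(n+1)\times(n+1)$ matrices and use a fixed matrix norm. Its Lie algebra $\g$ is the space of Killing fields, and $e^{tX}$ is the flow of $X\in\g$.

For an oriented line $\ell$ with unit direction vector $\nu$ define a linear functional on $\g$ by
\[
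\xi_\ell(X)=X(x)\cdot\nu\qquad(x\in\ell).
\]
By skew-symmetry this does not depend on the choice of $x\in\ell$. The values of $\xi_\ell$ on constant fields determine $\nu$, and its other values then determine $x$ modulo $\nu$. Thus distinct oriented lines give functionals that are not positive multiples of each other. On unoriented lines we use the metric
$\rho(\ell,\ell')=\min_\pm\|\xi_\ell\pm\xi_{\ell'}\|$, which induces the usual topology. The lines meeting a given compact set form a compact set.

We write $\ell\perp\h$ if $\xi_\ell$ vanishes on a subspace $\h\subset\g$. We have $\xi_{h\ell}(hXh^{-1})=\xi_\ell(X)$ for $h\in G$. So if $\h$ is the Lie algebra of a closed subgroup $H$, then the set $\{\ell:\ell\perp\h\}$ is $H$-invariant.

On a rectifiable set $E$ we fix a Borel unit normal $\nu_x$, chosen arbitrarily on the null set where it is not determined. The normal lines of two rectifiable sets agree almost everywhere on their intersection. We orient $\ell_x$ by $\nu_x$ and write $\xi_x=\xi_{\ell_x}$. Thus $X$ is tangent to $E$ at $x$ exactly when $\xi_x(X)=0$.

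An \emph{edge} with \emph{velocity} $X$ is a path $t\mapsto ge^{tX}$ defined on a compact interval. A motion is \emph{polygonal} if it consists of finitely many edges. If a polygonal motion has velocity $Z_t$ at time $t$, then for every Borel set $D\subset[0,1]\times E$ we have
\begin{equation}\label{e:flux}
\lambda(\{g_tx:(t,x)\in D\})\le\int_D|\xi_x(Z_t)|\,dt\,d\sigma(x).
\end{equation}
Indeed, on a $C^1$ hypersurface the integrand is the Jacobian of $(t,x)\mapsto g_tx$, so the area formula applies, and a $\sigma$-null set sweeps zero volume.

The second estimate is the small neighbourhood principle of \cite{CC}. If $D$ is compact and $\{g_tx:(t,x)\in D\}$ lies in an open set $W$, then the same is true for every motion that is uniformly close enough to $(g_t)$.

\subsection{From martingales to motions}
Let $\Omega=\{-1,1\}^m$ with the uniform probability. Martingales and stopping times refer to the filtration generated by the coordinates $\omega_1,\dots,\omega_m$, and $\E[F;B]$ is the integral of $F$ over the event $B$.

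In the next lemma the stopping time $\tau_x$ lets us choose, separately for each point $x$, the stage of the construction at which we pay for the volume it sweeps.

\begin{lemma}\label{l:blind}
Let $E$ be rectifiable and let $X_0=X,X_1,\dots,X_m$ be a $\g$-valued martingale on $\Omega$. For $x\in E$ let $\tau_x$ be a stopping time with values in $\{0,\dots,m,\infty\}$, depending on $x$ in a Borel way. For $\omega\in\Omega$ let $D_\omega\subset E$ be a Borel set. Put
\[
I=\int_E\Big(\E\big[|\xi_x(X_{\tau_x})|;\ \tau_x<\infty\big]
+\E\big[|\xi_x(X_m)|;\ \tau_x=\infty,\ x\in D_\omega\big]\Big)\,d\sigma(x).
\]
For every $\eta>0$ there is a polygonal motion from $\id$ to $e^X$, uniformly within $\eta$ of $(e^{tX})$, whose edges except the last one are labelled by elements of $\Omega$ so that the following hold.
\begin{enumerate}[(i)]
\item The velocity of an edge labelled $\omega$ is a multiple of $X_m(\omega)$.
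\item If we count only the points of $D_\omega$ on the edges labelled $\omega$, and all of $E$ on the last edge, then the swept volume is at most $I+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. The constants in $O(\delta)$ may depend on $E$ and on the martingale. For a word $w\in\{-1,1\}^k$, $0\le k\le m$, let $E_w$ be the set of those $x$ for which $\tau_x(\omega)=k$ when $\omega$ begins with $w$. Choose a compact $C_w\subset E_w$ with $\sigma(E_w\setminus C_w)<\delta$.

We construct polygonal motions $g^0,\dots,g^m$ starting at $\id$. The edges of $g^k$ are labelled by words $w$ of length $k$. Those labelled $w$ have velocity $X_k(w)$, and the union $J_w$ of their time intervals has length $2^{-k}$. We start with $g^0_t=e^{tX}$. To get $g^k$ from $g^{k-1}$, divide the time interval of each edge into $2q$ equal parts, and extend its label alternately by $1$ and $-1$. This determines $g^k$. The average of the two new velocities is the old velocity, so by the Lie product formula $g^k\to g^{k-1}$ uniformly as $q\to\infty$.

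Once $g^k$ is fixed, \eqref{e:flux} gives for each word $w$ of length $k$ an open set $W_w$ with
\[
\{g^k_tx:t\in J_w,\ x\in C_w\}\subset W_w,\qquad
\lambda(W_w)\le 2^{-k}\int_{E_w}|\xi_x(X_k(w))|\,d\sigma+\delta .
\]
At each step we take $q$ so large that the inclusions obtained so far remain true for the new motion, and that its distance from $g^0$ remains less than $\delta$.

Consider a point $g^m_tx$ with $t\in J_\omega$ and $x\in D_\omega$. If $\tau_x(\omega)<\infty$, then $x\in E_w$ and $t\in J_w$ for an initial segment $w$ of $\omega$. The points with $x\in C_w$ lie in $\bigcup_wW_w$, whose volume is at most the first term of $I$ plus $O(\delta)$. We estimate the other points by applying \eqref{e:flux} to $g^m$. Those with $x\in E_w\setminus C_w$ contribute $O(\delta)$, and those with $\tau_x(\omega)=\infty$ contribute at most the second term of $I$.

Finally, $e^X=g^m_1e^Z$ with $\|Z\|=O(\delta)$. Run through $g^m$ in time $1-\delta$, and use the remaining time for the edge from $g^m_1$ to $g^m_1e^Z$, on which $E$ sweeps volume $O(\delta)$. This motion is within $O(\delta)$ of $(e^{tX})$, so it has the required properties if $\delta$ is small enough.
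\end{proof}

\subsection{Sorting the normal lines by a random walk}
Every element of $G$ is a finite product of exponentials. So Theorem~\ref{t:one} follows from the case $E'=\varnothing$ of the next lemma.

\begin{lemma}\label{l:sort}
Let $E$ be rectifiable, $E'\subset E$ a Borel set, $X\in\g$ and $\eps>0$. There are a polygonal motion from $\id$ to $e^X$ and, for each of its edges, a line $L$, such that if on each edge we count only the points of
$E'\cup\{x\in E:\rho(\ell_x,L)\ge\eps\}$, then the swept volume is less than
\[
\int_{E'}|\xi_x(X)|\,d\sigma+\eps .
\]
\end{lemma}

\begin{proof}
Orient the normals so that $\xi_x(X)\ge0$ on $E$, and let $\delta>0$ be small. Let $\Xi$ be the compact set of functionals of the oriented lines meeting the closure of $E$. For distinct $\xi,\xi'\in\Xi$, the set of $Y\in\g$ with $\xi(Y)>0>\xi'(Y)$ is open and non-empty. By Fubini's theorem, almost every $Y$ satisfies $\xi_x(Y)\ne0$ for almost every $x\in E$. By compactness we can therefore find $Y_1,\dots,Y_r\in\g$ such that
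\begin{enumerate}[(a)]
\item $\xi_x(Y_i)\ne0$ for every $i$ and almost every $x\in E$;
\item any $\xi,\xi'\in\Xi$ with $\|\xi-\xi'\|\ge\eps$ have opposite signs at some $Y_i$.
\end{enumerate}
After scaling we may also assume that $|\xi(Y_i)|\le\delta$ for all $\xi\in\Xi$ and all $i$.

We will choose integers $0=m_0<m_1<\dots<m_r=m$ one after the other. Define
\[
X_0=X,\qquad X_k=X_{k-1}+\omega_kY_i\quad\text{for } m_{i-1}<k\le m_i .
\]
Let $\tau_x$ be the first $k$ with $\xi_x(X_k)\le\delta$, or $\infty$ if there is none. Put $F_k(x)=\xi_x(X_{\min(k,\tau_x)})$. Its steps have size at most $\delta$, so it is a non-negative martingale.

Let $B_i(x)$ be the event that $\tau_x>m_i$ and $F_{m_i}(x)\le F_{m_{i-1}}(x)$. It depends only on the first $m_i$ coordinates, hence
\begin{equation}\label{e:bad}
\E[F_m(x);B_i(x)]=\E[F_{m_i}(x);B_i(x)]\le(\xi_x(X)+\delta m_{i-1})\,\mathbb{P}(\tau_x>m_i).
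\end{equation}
Suppose that $m_0,\dots,m_{i-1}$ are already fixed. The simple random walk on $\mathbb{Z}$ is almost surely unbounded in both directions. So by (a), for almost every $x$ we have $\mathbb{P}(\tau_x>m_i)\to0$ as $m_i\to\infty$. By dominated convergence we can fix $m_i$ so that the integral over $E$ of the right hand side of \eqref{e:bad} is less than $\delta/r$.

Let $S_\omega$ be the set of those $x$ for which $\tau_x(\omega)=\infty$ and $\omega$ lies in none of the events $B_i(x)$. For $x\in S_\omega$ and every $i$,
\[
0<F_{m_i}(x)-F_{m_{i-1}}(x)=\xi_x(Y_i)\sum_{m_{i-1}<k\le m_i}\omega_k .
\]
Thus the sign of $\xi_x(Y_i)$ is the same for all $x\in S_\omega$. By (b), any two normal lines at points of $S_\omega$ are less than $\eps$ apart. Let $L_\omega$ be one of these lines, or any line if $S_\omega$ is empty.

Apply Lemma~\ref{l:blind} with $D_\omega=E'\cup(E\setminus S_\omega)$ and $\eta=\delta$. Assign $L_\omega$ to the edges labelled $\omega$, and any line to the last edge. Since $\E F_m(x)=\xi_x(X)$, we have
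\begin{align*}
I&\le\delta\sigma(E)+\int_{E'}\E F_m(x)\,d\sigma+\sum_{i=1}^r\int_E\E[F_m(x);B_i(x)]\,d\sigma\\
&\le\int_{E'}|\xi_x(X)|\,d\sigma+\delta(\sigma(E)+1).
\end{align*}
For small $\delta$ this proves the lemma.
\end{proof}

\section{Motions with jumps, the proof of Theorem~\ref{t:dich}}\label{s:jump}

In this section $K$ is compact and rectifiable.

\subsection{The group of reachable positions}

\begin{lemma}\label{l:group}
The set $\Gamma(K)$ is a closed connected subgroup of $G$. It contains the flow of every Killing field that is tangent to $K$ almost everywhere.
\end{lemma}

\begin{proof}
The second statement follows from \eqref{e:flux}. Let $\mu(g)$ be the infimum of the volumes swept by $K$ during motions from $\id$ to $g$. Concatenating and reversing motions gives $\mu(gg')\le\mu(g)+\mu(g')$ and $\mu(g^{-1})=\mu(g)$, and \eqref{e:flux} gives $\mu(e^X)=O(\|X\|)$. Hence $\mu$ is continuous, and $\Gamma=\Gamma(K)=\{\mu=0\}$ is a closed subgroup, so it is a Lie subgroup.

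Let $\Gamma^0$ be its identity component, and let $B$ be a compact neighbourhood of $\id$ with $B\cap\Gamma\subset\Gamma^0$. The set $F=\Gamma^0B$ is closed, contains $\Gamma^0$ in its interior, and satisfies $F\cap\Gamma=\Gamma^0$. So $\mu$ is positive on $\partial F$. Both $\mu$ and $\partial F$ are invariant under left multiplication by $\Gamma^0$, and $B\cap\partial F$ is compact. Hence $\mu$ has a positive lower bound on $\partial F$. Every motion from $\id$ to a point outside $F$ meets $\partial F$, so $\Gamma\subset F$, that is, $\Gamma=\Gamma^0$.
\end{proof}

For the rest of this section let $H=\Gamma(K)$, and let $\h$ be its Lie algebra. A \emph{chain} from $g$ to $g'$ is a finite sequence of edges in which the first begins in $gH$, the last ends in $g'H$, and each of the others begins in the left coset of $H$ where its predecessor ends; the last edge is subject to this rule too. A jump from a position $f$ to $fh$ with $h\in H$ can be filled in by a motion during which $K$ sweeps an arbitrarily small volume. So if $K$ sweeps an arbitrarily small volume along chains from $\id$ to $g$, then $g\in H$.

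\subsection{Discarding the transversal points}
Let
\[
K_0=\{x\in K:\ell_x\perp\h\}.
\]
We show that the rest of $K$ can be ignored. The idea goes back to Sawyer \cite{Saw}; see also \cite{LM} for translations in the plane.

\begin{lemma}\label{l:trans}
If $K_0$ sweeps an arbitrarily small volume along chains from $\id$ to $g$, then $g\in H$.
\end{lemma}

\begin{proof}
We may assume $\h\ne0$, as otherwise $K_0=K$. By Fubini's theorem there is a $Y\in\h$ with $\xi_x(Y)\ne0$ for almost every $x\in K\setminus K_0$. Take a chain along which $K_0$ stays in an open set $W$ of small volume. It is enough to replace each of its edges by a chain with the same ends, along which $K$ sweeps an arbitrarily small volume outside $W$. After applying an isometry and rescaling time, the edge is $(e^{tX})_{t\in[0,1]}$.

Let $\delta>0$. By the choice of $Y$ there are a compact $C\subset K_0$ and an $R>0$ such that
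\[
K_1=\{x\in K\setminus C:|\xi_x(X)|\ge R|\xi_x(Y)|\}
\]
has $\sigma(K_1)<\delta$. For $x\in K_2=K\setminus(C\cup K_1)$ the function $s\mapsto\xi_x(X+sY)$ has a zero in $[-R,R]$. So if $-R=s_1<\dots<s_m=R$ is a fine enough partition, then for each $x\in K_2$ there is a least index $k(x)\ge1$ with $|\xi_x(X+s_{k(x)}Y)|<\delta$. Put $s_0=0$ and
\[
X_k=\begin{cases}
2^k(X+s_kY)&\text{if }\omega_1=\dots=\omega_k=1,\\
2^j(s_{j-1}-s_j)Y&\text{if $j\le k$ is the first index with }\omega_j=-1.
\end{cases}
\]
This is a martingale with $X_0=X$. Let $\tau_x=k(x)$ if $x\in K_2$ and $\omega_1=\dots=\omega_{k(x)}=1$, and let $\tau_x=\infty$ otherwise. Let $D_\omega=K\setminus C$ for $\omega=(1,\dots,1)$, and $D_\omega=\varnothing$ for all other $\omega$. In Lemma~\ref{l:blind}, applied with $E=K$, we then have
\[
I\le\delta\sigma(K)+\int_{K_1}|\xi_x(X+RY)|\,d\sigma\le\delta\sigma(K)+2\delta\max_{x\in K}|X(x)|.
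\]
The edges with a label other than $(1,\dots,1)$ have velocity in $\h$, so omitting them leaves a chain from $\id$ to $e^X$. Along this chain $K\setminus C$ sweeps volume at most $I+\eta$. If $\eta$ is small, then $C$ stays in $W$.
\end{proof}

\subsection{Persistent normal lines}
Let $N$ be a compact set of lines that contains $\ell_x$ for almost every $x\in K$. Define
\begin{equation}\label{e:star}
N^*=\{\ell:\ \ell\perp\h\text{ and }h\ell\in N\text{ for all }h\in H\},\qquad
K^*=\{x\in K:\ell_x\in N^*\}.
\end{equation}

\begin{lemma}\label{l:key}
If $X\in\g$ is tangent to $K$ at almost every point of $K^*$, then $X\in\h$. In particular, if $N^*$ is empty, then $K$ has the strong Kakeya property.
\end{lemma}

\begin{proof}
The set $N_0=\{\ell\in N:\ell\perp\h\}$ is compact, contains $\ell_x$ for almost every $x\in K_0$, and satisfies $N^*=\bigcap_{h\in H}hN_0$. Let $\eps>0$. By dominated convergence there is an open set of lines $O\supset N^*$, possibly empty, such that $E'=\{x\in K_0:\ell_x\in O\}$ satisfies
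\[
\int_{E'}|\xi_x(X)|\,d\sigma<\eps .
\]
By compactness there are $h_1,\dots,h_r\in H$ such that the compact sets
\[
A_0=N_0\setminus O,\quad A_1=h_1N_0,\quad\dots,\quad A_r=h_rN_0
\]
have empty intersection. Again by compactness, there is a $\gamma\in(0,\eps)$ such that every line has distance at least $\gamma$ from one of the sets $A_i$.

Put $h_0=\id$, and apply Lemma~\ref{l:sort} to $E=\bigcup_{i=0}^rh_iK_0$ and $E'$, with $\gamma$ in place of $\eps$. For an edge $(g_t)$ with line $L$, choose $i$ such that $L$ has distance at least $\gamma$ from $A_i$. Then almost every point of $h_iK_0$ is counted on this edge; for $i=0$ this uses that the points of $E'$ are always counted. Replace the edge by $(g_th_i)$, which is again an edge.

We obtain a chain from $\id$ to $e^X$ along which $K_0$ sweeps volume less than $2\eps$. So $e^X\in H$ by Lemma~\ref{l:trans}. The same applies to every multiple of $X$, hence $X\in\h$.
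\end{proof}

\subsection{Proof of the dichotomy}
We use the theorem of Malcev and Iwasawa \cite{Iw} that a connected Lie group is the product of a compact subgroup and finitely many one-parameter subgroups.

\begin{lemma}\label{l:fix}
If every field in the Lie algebra of a connected, not necessarily closed, Lie subgroup of $G$ has a zero, then the subgroup has a fixed point.
\end{lemma}

\begin{proof}
Each of its one-parameter subgroups fixes a point, so it is bounded. By the theorem just quoted the whole subgroup is bounded. Its closure is compact, and the average of an orbit with respect to Haar measure is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
By Lemmas~\ref{l:group} and~\ref{l:fix} it is enough to show that $H=G$ whenever $\h$ contains a field $Y(x)=Ax+b$ without zeros. The kernel and the range of $A$ are orthogonal complements. So after moving the origin we may assume that $Ab=0$, and then $b\ne0$.

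Let $N$ be the set of all lines meeting $K$, and suppose that $\ell\in N^*$. The lines $e^{tY}\ell$ all meet $K$, so the points $e^{-tY}(0)=-tb$ stay at a bounded distance from $\ell$. Hence $\ell$ is parallel to $b$. But then $|\xi_\ell(Y)|=|b|\ne0$, which contradicts $\ell\perp\h$. Thus $N^*$ is empty, and Lemma~\ref{l:key} applies.
\end{proof}

\section{The volume swept by parallel sheets}\label{s:par}

In the following lemma several parallel hypersurfaces move together. At each moment and on each common normal line, only one of them has to be counted, and we have no control over which one it is.

\begin{lemma}\label{l:par}
Let $V$ be a smooth embedded hypersurface with a smooth unit normal $\nu$, and let $x_0\in V$. Suppose that the maps $p_j(x)=x+d_j\nu_x$, where $d_1,\dots,d_k\in\R$, are immersions of $V$. Then there are a neighbourhood $O$ of $\id$ in $G$ and a $c>0$ with the following property. Let $(g_t)$ be a smooth motion in $O$ with $g_0=\id$. If a Borel set $W$ contains at least one of the points $g_tp_1(x),\dots,g_tp_k(x)$ for every $t\in[0,1]$ and every $x\in V$, then
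\[
\lambda(W)\ge c\,\dist(g_1x_0,V)^{(n+1)/2}.
\]
\end{lemma}

We will find a large set of pairs $(t,x)$ on which all the maps $(t,x)\mapsto g_tp_j(x)$ are injective at once. It comes from first contacts with a family of flat paraboloids, a device from the Alexandrov--Bakelman--Pucci method for elliptic and parabolic equations (see \cite{Sav,Ts}).

\begin{proof}
\emph{Step 1: Writing the sheets over a ball.}
Choose coordinates in which $x_0=0$ and $\nu_{x_0}=e_n$. Let $B_r$ be the closed ball of radius $r$ around the origin in $\R^{n-1}$. If $r$ and then $O$ are chosen small enough, there is a smooth function $u_g(y)$ of $(g,y)\in O\times B_{3r}$ with $|\nabla u_g|\le1$, such that the graph of $u_g$ lies in $gV$ and contains $gx_0$. Let $\nu_g(y)$ be the upward unit normal of this graph, and put
\[
P_{j,g}(y)=(y,u_g(y))+d_j\nu_g(y).
\]
This is the point $gp_j(x)$, where $x=g^{-1}(y,u_g(y))\in V$ does not depend on $j$.

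Since the $p_j$ are immersions, we may assume that the maps $P_{j,g}$ are uniformly bi-Lipschitz on $B_{3r}$, with uniformly bounded second derivatives. Their first derivatives at $y$ are orthogonal to $\nu_g(y)$. By Taylor's formula,
\begin{equation}\label{e:chord}
|(P_{j,g}(y')-P_{j,g}(y))\cdot\nu_g(y)|\le C|P_{j,g}(y')-P_{j,g}(y)|^2 .
\end{equation}

We claim that, after shrinking $O$, there is a $C_0>0$ such that for all $j$, all $g,g'\in O$ and all $y\in B_{3r}$,
\begin{equation}\label{e:meet}
P_{j,g}(y)\in P_{j,g'}(B_{3r})\ \Longrightarrow\
|u_g(y)-u_{g'}(y)|\le C_0|\nabla u_g(y)-\nabla u_{g'}(y)|^2 .
\end{equation}
Write $\alpha=u_g(y)-u_{g'}(y)$, $\beta=|\nabla u_g(y)-\nabla u_{g'}(y)|$, $\nu=\nu_g(y)$ and $\nu'=\nu_{g'}(y)$. Then $|\nu-\nu'|\le\beta$. The vector
\[
\Delta=P_{j,g}(y)-P_{j,g'}(y)=\alpha e_n+d_j(\nu-\nu')
\]
satisfies $|\Delta\cdot\nu'|\le C|\Delta|^2$, by \eqref{e:chord} applied to $g'$. On the other hand,
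\[
\Delta\cdot\nu'=\alpha\,e_n\cdot\nu'-\tfrac12d_j|\nu-\nu'|^2,
\]
and $e_n\cdot\nu'\ge1/2$. Hence $|\alpha|\le C'(\alpha^2+\beta^2)$. If $O$ is so small that always $C'|\alpha|\le1/2$, then \eqref{e:meet} follows with $C_0=2C'$.

\emph{Step 2: First contacts.}
Fix $\kappa=1/(6C_0)$. Shrink $O$ once more, so that for $g\in O$ we have $|gx_0|<r/2$, and $v=u_g-u_{\id}$ satisfies
\begin{equation}\label{e:small}
|v|<\kappa r^2/4,\qquad|\nabla v|\le\kappa r,\qquad\|D^2v\|\le\kappa
\end{equation}
on $B_{3r}$, in the operator norm. Now let $(g_t)$ and $W$ be as in the statement. Write $g_1x_0=(y_1,u_{g_1}(y_1))$. Put $v_t=\pm(u_{g_t}-u_{\id})$, with one sign for all $t$, chosen so that $\theta=v_1(y_1)\ge0$. Then $\theta\ge\dist(g_1x_0,V)$.

For $(a,b)\in\R^{n-1}\times\R$ let $Q_{a,b}(y)=b+\kappa|y-a|^2$. Exactly one of these functions has the same value and gradient at $y$ as $v_t$. Its parameters are
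\[
\Psi(t,y)=\Big(y-\frac{\nabla v_t(y)}{2\kappa},\ v_t(y)-\frac{|\nabla v_t(y)|^2}{4\kappa}\Big).
\]
Define
\[
T=\{(t,y)\in[0,1]\times B_{2r}:\ v_s<Q_{\Psi(t,y)}\text{ on $B_{3r}$ for all }0\le s<t\}.
\]
Restricting the condition to $s\le t-1/i$ gives a relatively open set for each positive integer $i$, so $T$ is Borel. We claim that $\Psi(T)$ contains
\[
\Pi=\{(a,b):0<b<\theta-\kappa|a-y_1|^2\}.
\]
If $(a,b)\in\Pi$, then $v_0=0<Q_{a,b}$ and $v_1(y_1)>Q_{a,b}(y_1)$. So there is a first time $t$ at which $v_t(y)=Q_{a,b}(y)$ for some $y\in B_{3r}$, and at this time $v_t\le Q_{a,b}$. By \eqref{e:small}, both $|a-y_1|$ and $|y-a|$ are less than $r/2$, so $|y|<2r$. Hence the gradients agree at $y$, which means that $\Psi(t,y)=(a,b)$ and $(t,y)\in T$.

Let us write $\Psi=(a,b)$. From $b=v_t(y)-\kappa|y-a|^2$ and $\nabla v_t=2\kappa(y-a)$ we get $db=\partial_tv_t\,dt+\nabla v_t\cdot da$. Therefore
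\[
|\det D\Psi|=|\partial_tv_t|\,\Big|\det\Big(\mathrm{Id}-\frac{D^2v_t}{2\kappa}\Big)\Big|\le2^{n-1}|\partial_tv_t|.
\]
The volume of $\Pi$ is a constant multiple of $\theta^{(n+1)/2}$, so the area formula gives
\begin{equation}\label{e:abp}
\int_T|\partial_tv_t|\,dt\,dy\ge c_1\theta^{(n+1)/2},
\end{equation}
where $c_1>0$ depends only on $n$ and $\kappa$.

\emph{Step 3: Each map $\Phi_j(t,y)=P_{j,g_t}(y)$ is injective on $T$.}
Suppose that $\Phi_j(t,y)=\Phi_j(s,y')$ for two distinct points of $T$. As $P_{j,g_t}$ is injective, we may assume $s<t$. The function $f=Q_{\Psi(t,y)}-v_s$ is positive on $B_{3r}$ and satisfies $\|D^2f\|\le3\kappa$. Moreover,
\[
f(y)=v_t(y)-v_s(y),\qquad\nabla f(y)=\nabla v_t(y)-\nabla v_s(y).
\]
By \eqref{e:small} the point $z=y-\nabla f(y)/(3\kappa)$ lies in $B_{3r}$. Taylor's formula gives
\[
0<f(z)\le f(y)-\frac{|\nabla f(y)|^2}{6\kappa}=f(y)-C_0|\nabla f(y)|^2 .
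\]
This contradicts \eqref{e:meet} with $g=g_t$ and $g'=g_s$.

\emph{Step 4: The volume of $W$.}
The derivatives of $\Phi_j$ with respect to $y$ are orthogonal to $\nu_{g_t}(y)$, and their $(n-1)$-dimensional Jacobian is bounded from below. Also,
\[
|\partial_t\Phi_j\cdot\nu_{g_t}(y)|=|\partial_tv_t|\,e_n\cdot\nu_{g_t}(y)\ge|\partial_tv_t|/2 .
\]
So $|\det D\Phi_j|\ge c_2|\partial_tv_t|$, with $c_2>0$ independent of the motion. By assumption the sets $T_j=T\cap\Phi_j^{-1}(W)$ cover $T$. Step 3, the area formula and \eqref{e:abp} give
\[
k\lambda(W)\ge\sum_{j=1}^k\lambda(\Phi_j(T_j))\ge c_2\int_T|\partial_tv_t|\,dt\,dy\ge c_1c_2\,\theta^{(n+1)/2}.\qedhere
\]
\end{proof}

\section{Locked pieces, the proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Facts about subanalytic sets}
Let $K$ be a piecewise analytic hypersurface. We call a set or a map \emph{definable} if it is definable in the o-minimal structure $\R_{\mathrm{an}}$. We need the following standard facts; see \cite{BM,DM}, and \cite{YC} for the last one.
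\begin{itemize}
\item Semialgebraic sets and bounded subanalytic sets are definable. So is every set obtained from definable sets by a first order formula.
\item A definable set is a finite union of connected definable analytic submanifolds. Definable maps do not increase dimension, and $\dim(\overline A\setminus A)<\dim A$ for every non-empty definable $A$.
\item The set $\Kr$ is definable, and $\dim(K\setminus\Kr)\le n-2$.
\item A bounded definable set of dimension at most $n-1$ has finite $\sigma$-measure.
\end{itemize}
In particular $K$ is rectifiable. Compact subgroups of $G$ are definable, because they are compact analytic submanifolds. The space of lines and the action of $G$ on it are semialgebraic.

The map $x\mapsto\ell_x$ is definable on $\Kr$. It is also an immersion: a tangent vector in the kernel of its derivative would have to be parallel to $\nu_x$. We write $\ell(A)=\{\ell_x:x\in A\}$, and we let $N(K)$ be the closure of $\ell(\Kr)$. Then
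\begin{equation}\label{e:front}
\dim\big(N(K)\setminus\ell(\Kr)\big)\le n-2 .
\end{equation}

\begin{lemma}\label{l:tame}
Let $H$ be any compact connected subgroup of $G$, with Lie algebra $\h$. Define $N^*$ and $K^*$ by \eqref{e:star} with $N=N(K)$, and let $U$ be the interior of $K^*\cap\Kr$ in $\Kr$. Then $\sigma(K^*\setminus U)=0$, and the closure $N(U)$ of $\ell(U)$ is $H$-invariant.
\end{lemma}

\begin{proof}
The set $(K^*\cap\Kr)\setminus U$ is definable and has empty interior in $\Kr$, so its dimension is at most $n-2$. This gives the first statement. Together with \eqref{e:front} it also gives $\dim(N^*\setminus\ell(U))\le n-2$. The set $N^*$ is closed and contains $\ell(U)$, and $x\mapsto\ell_x$ is an immersion. Hence $N(U)$ is exactly the set of those lines all of whose neighbourhoods meet $N^*$ in a set of dimension $n-1$. As $N^*$ is $H$-invariant, so is $N(U)$.
\end{proof}

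\subsection{Splitting a locked piece into sheets}

\begin{lemma}\label{l:sheets}
Let $U$ be a locked piece and $H=H(U)$. Every non-empty open subset of $U$ contains a non-empty open set $V$, with a smooth unit normal $\nu$, for which there are $d_1,\dots,d_k\in\R$ such that
\begin{enumerate}[(i)]
\item the maps $p_j(x)=x+d_j\nu_x$ are immersions of $V$;
\item for every $h\in H$ and $x\in V$, at least one of the points $hp_j(x)$ lies in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the given subset take a connected definable open set $V_0$ that is a graph, and let $\nu$ be its upward normal. Let $S$ be the definable set of those $(h,x,d)\in H\times V_0\times\R$ for which
\[
z=h(x+d\nu_x)\in\Kr\quad\text{and}\quad\ell_z=h\ell_x .
\]
Take a smooth curve in $S$, and denote derivatives along it by primes. The vector $z'$ is orthogonal to $\ell_z=h\ell_x$. With $Y=h^{-1}h'$ this says that
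\[
0=\big(Y(x+d\nu_x)+x'+d\,\nu_x'+d'\nu_x\big)\cdot\nu_x=\xi_x(Y)+d' .
\]
The field $Y$ lies in the Lie algebra of $H$, so it is tangent to $U$, and we get $d'=0$. Since $S$ is a finite union of connected manifolds, $d$ takes only finitely many values on $S$. Let $d_1,\dots,d_k$ be those values for which $x\mapsto x+d\nu_x$ is an immersion somewhere on $V_0$. By analyticity, (i) holds on a dense open subset $V$ of $V_0$.

Fix $h\in H$. Since $U$ is locked, the immersion $x\mapsto h\ell_x$ maps $V_0$ into $N(K)$. By \eqref{e:front}, it maps all of $V_0$ except a set of dimension at most $n-2$ into $\ell(\Kr)$. So apart from such a set, $V_0$ is covered by the finitely many definable sets $S_d=\{x:(h,x,d)\in S\}$, and the union of their interiors is dense in $V_0$.

On the interior of $S_d$ the immersion $x\mapsto h\ell_x=\ell_{h(x+d\nu_x)}$ factors through $x\mapsto x+d\nu_x$, so the latter map is an immersion there. Thus $d$ is one of the $d_j$ whenever this interior is non-empty. This proves (ii) for a dense set of $x\in V_0$, and then for all of them, because $K$ is closed.
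\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{First part: if $U$ is locked, then $\Gamma(K)\subset H(U)$.}
The Killing fields tangent to $U$ form a Lie algebra $\h$, and it is the Lie algebra of the compact group $H=H(U)$. The sets $V$ given by Lemma~\ref{l:sheets} cover a dense subset of $U$. So we can choose finitely many of them, $V_1,\dots,V_q$, and points $x_i\in V_i$, such that the common kernel of the functionals $\xi_{x_i}$ is $\h$. Let $\mathfrak m$ be a linear complement of $\h$ in $\g$. We have $\dist(e^Zx_i,V_i)=|\xi_{x_i}(Z)|+O(\|Z\|^2)$, so there is a $c>0$ with
\begin{equation}\label{e:away}
\max_i\dist(e^Zx_i,V_i)\ge c\|Z\|
\end{equation}
for all small $Z\in\mathfrak m$.

Let $g\notin H$. Choose $\delta>0$ so small that the following hold for the ball $B=\{Z\in\mathfrak m:\|Z\|<2\delta\}$. The map $(Z,h)\mapsto e^Zh$ is a diffeomorphism of $B\times H$ onto an open set that does not contain $g$. For $Z\in B$, the inequality \eqref{e:away} holds, and $e^Z$ lies in each of the neighbourhoods that Lemma~\ref{l:par} provides for $V_i$ and $x_i$.

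Consider a smooth motion $(g_t)$ from $\id$ to $g$, and let $W$ be the set swept by $K$. We can write $g_t=e^{Z_t}h_t$, with $Z_0=0$, up to the first time $t_0$ at which $\|Z_{t_0}\|=\delta$. Choose $i$ with $\dist(e^{Z_{t_0}}x_i,V_i)\ge c\delta$, and let $p_j$ be the maps belonging to $V_i$. For $t\le t_0$ and $x\in V_i$, Lemma~\ref{l:sheets} gives a $j$ with $h_t^{-1}p_j(x)\in K$. For this $j$,
\[
e^{Z_t}p_j(x)=g_th_t^{-1}p_j(x)\in W .
\]
Apply Lemma~\ref{l:par} to $(e^{Z_t})_{t\in[0,t_0]}$. It gives a positive lower bound for $\lambda(W)$ which does not depend on the motion. A continuous motion can be uniformly approximated by smooth motions with the same ends, so by the small neighbourhood principle it obeys the same bound. Hence $g\notin\Gamma(K)$.

\emph{Second part: if $\Gamma(K)\ne G$, then $\Gamma(K)=H(U)$ for a locked piece $U$.}
By Lemma~\ref{l:group} and Theorem~\ref{t:dich}, the group $H=\Gamma(K)$ is compact and connected. Let $\h$ be its Lie algebra and let $U$ be the set given by Lemma~\ref{l:tame}. Every field in $\h$ is tangent to $U$, by the definition of $N^*$. Conversely, a Killing field tangent to $U$ is tangent to $K$ at almost every point of $K^*$, so it lies in $\h$ by Lemma~\ref{l:key}. As $\h\ne\g$, this shows that $U$ is non-empty and that $H(U)=H$. By Lemma~\ref{l:tame} the set $N(U)$ is $H$-invariant, so $U$ is locked.

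Since $G$ is not compact, the two parts together prove the theorem.
\end{proof}

\section{Surfaces with and without the strong Kakeya property}\label{s:ex}

We begin with higher dimensional counterparts of the planar results of \cite{CHL}, \cite{Da} and \cite{HL}, in this order.

\begin{cor}\label{c:weak}
A piecewise analytic hypersurface $K$ has the Kakeya property if and only if a non-zero Killing field is tangent to $\Kr$.
\end{cor}

\begin{proof}
If there is such a field, use Lemma~\ref{l:group}. If there is none, then $\Kr$ is a locked piece with $H(\Kr)=\{\id\}$.
\end{proof}

\begin{cor}
Let $K\subset\R^n$ be a finite union of $(n-1)$-dimensional convex polytopes. If they are all parallel to one line, then $K$ has the strong Kakeya property. Otherwise it does not even have the Kakeya property.
\end{cor}

\begin{proof}
The first statement, proved in \cite{Ko} for $n=3$, follows from Theorem~\ref{t:dich}. If $Ax+b$ is tangent to an open part of a hyperplane with normal $\nu$, then $A\nu=0$ and $b\cdot\nu=0$. In the second case the normals span $\R^n$, so Corollary~\ref{c:weak} applies.
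\end{proof}

\begin{cor}
Suppose that a Killing field $Y$ is tangent to a $C^1$ hypersurface $M$ and does not vanish at $x_0\in M$. Then every compact subset $K$ of a small enough neighbourhood of $x_0$ in $M$ has the strong Kakeya property.
\end{cor}

\begin{proof}
For small $t>0$ the isometry $h=e^{tY}$ moves $x_0$ off $\ell_{x_0}$. So $\ell_{x_0}$ has a compact neighbourhood $N$ with $N\cap hN=\varnothing$. If $K$ is close enough to $x_0$, then its normal lines lie in $N$. Since $h\in\Gamma(K)$, the set $N^*$ is empty, and Lemma~\ref{l:key} applies.
\end{proof}

For a part of a single analytic surface in $\R^3$, the classification reads as follows.

\begin{cor}\label{c:R3}
Let $M\subset\R^3$ be a connected embedded analytic surface, and let $K\subset M$ be a compact subanalytic set with non-empty interior in $M$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item No non-zero Killing field is tangent to $M$. Then $K$ does not have the Kakeya property.
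\item A Killing field without zeros is tangent to $M$, that is, $M$ is cylindrical or helicoidal. Then $K$ has the strong Kakeya property.
\item The group $H(M)$ consists of all rotations around a line, or around a point. Then $K$ has the strong Kakeya property if and only if for almost every $x\in K$ there is an $h\in H(M)$ with $h\ell_x\notin N(K)$. If this fails, then $\Gamma(K)=H(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Corollary~\ref{c:weak} and Theorem~\ref{t:dich}. In the remaining case $H=H(M)$ fixes a point by Lemma~\ref{l:fix}. So it is conjugate to a non-trivial connected Lie subgroup of $SO(3)$, and it is as described in (c).

By analytic continuation, $H(U)=H$ for every piece $U$. Define $K^*$ as in Lemma~\ref{l:tame}. The condition in (c) says that $\sigma(K^*)=0$. Every locked piece lies in $K^*$, and if $\sigma(K^*)>0$, then Lemma~\ref{l:tame} gives a locked piece. Now apply Theorem~\ref{t:main}.
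\end{proof}

\begin{cor}
Let $S$ be the truncated cone $\{x^2+y^2=z^2,\ 1\le z\le2\}$, or a ring torus of revolution around the $z$-axis. Then $\Gamma(S)$ consists only of the rotations around the $z$-axis. However, for every $\eps\in(0,\pi)$ the set
\[
K=S\setminus\{|\arg(x+iy)|<\eps\}
\]
has the strong Kakeya property.
\end{cor}

\begin{proof}
A Killing field tangent to $S$ is tangent to the whole cone or torus, so it generates rotations around the $z$-axis. These leave $N(S)$ invariant, and Corollary~\ref{c:R3} gives the first statement.

Rotate a point of $K$ into the half-plane $\{y=0,\ x>0\}$. Its normal line then lies in the plane $\{y=0\}$ and is not the $z$-axis. It can therefore belong to $N(K)$ only if it is also normal to $S$ at a point of $\{y=0,\ x<0\}$. For the cone this never happens. For the torus it happens only for the line through the centres of the two meridian circles in $\{y=0\}$. So the condition in Corollary~\ref{c:R3}(c) holds.
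\end{proof}

\begin{remark}
In the proof of Theorem~\ref{t:main}, analyticity is needed only for Lemmas~\ref{l:tame} and~\ref{l:sheets}. For a $C^\infty$ hypersurface we cannot exclude that $K^*$ has positive measure and empty interior, and we do not know whether the theorem holds in that generality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPPSW} Y. Babichenko, Y. Peres, R. Peretz, P. Sousi and P. Winkler, \emph{Hunter, Cauchy rabbit, and optimal Kakeya sets}, arXiv:1207.6389.

\bibitem{Be} A. S. Besicovitch, \emph{On Kakeya's problem and a similar one}, Math. Z. 27 (1928), 312--320.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{CC} A. Chang and M. Cs\"ornyei, \emph{The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets}, Proc. London Math. Soc. 118 (2019), 1084--1114.

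\bibitem{CDK} A. Chang, G. Dosidis and J. Kim, \emph{Nikodym sets and maximal functions associated with spheres}, arXiv:2210.08320.

\bibitem{CHL} M. Cs\"ornyei, K. H\'era and M. Laczkovich, \emph{Closed sets with the Kakeya property}, Mathematika 63 (2017), 184--195.

\bibitem{Cu} F. Cunningham, Jr., \emph{Three Kakeya problems}, Amer. Math. Monthly 81 (1974), 582--592.

\bibitem{Da} R. O. Davies, \emph{Some remarks on the Kakeya problem}, Proc. Cambridge Philos. Soc. 69 (1971), 417--421.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{HL} K. H\'era and M. Laczkovich, \emph{The Kakeya problem for circular arcs}, Acta Math. Hungar. 150 (2016), 479--511.

\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. 50 (1949), 507--558.

\bibitem{JKKMS} B. Joseph, T. Keleti, M. K\"ok\'enyesi, A. M\'ath\'e and A. Schmidt, \emph{Continuous Kakeya type problems with special points that sweep much more area than the rest}, arXiv:2611.21316.

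\bibitem{Ko} M. K\"ok\'enyesi, \emph{Simultaneous rotation of infinitely many parallel line segments}, arXiv:2411.11083.

\bibitem{LM} M. Laczkovich and A. M\'ath\'e, \emph{Graph-null sets}, arXiv:2602.01195.

\bibitem{LWW} W. Li, H. Wang and H. Wang, \emph{A study on Kakeya needle problem for $(n-1)$-rectifiable sets}, arXiv:2608.08201.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Saw} E. Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika 34 (1987), 69--76.

\bibitem{Ts} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

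\end{thebibliography}

\end{document}
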